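\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\F{{\cal F}}\def\G{{\cal G}}\def\E{{\mathbb E}}\def\rhob{\bar\rho}

\begin{document}
\begin{center}
THE STEADY STATE LARGE DEVIATION FUNCTIONAL OF SYMMETRIC EXCLUSION\\
WITH SEVERAL SMALL RESERVOIRS IN TWO OR MORE DIMENSIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip15pt
\noindent{\bf Abstract}
We study the symmetric simple exclusion process in a cube of side $N$ in
dimension $d\ge2$, driven by any fixed number of reservoirs which act at
single sites or on sets of diameter $o(N)$. We prove that the stationary
density profile obeys a large deviation principle with speed $N^d$, and we
determine its functional $\F$. As in the one dimensional formula of Derrida,
Lebowitz and Speer, $\F$ is nonlocal and is expressed through an auxiliary
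density $F$, which here solves a scalar equation with one term for each
reservoir. These terms are explicit for point contacts of any strength in
$d=2$ and for mesoscopic contacts in $d\ge3$. For point contacts in $d\ge3$
each term is a function of one variable which depends only on its own
contact. The results follow from a theorem on general graphs which expresses
the large deviations of the density through those of the currents at the
separate contacts.

\section{Introduction}

For a lattice gas of $V$ sites in equilibrium at density $\rhob$, with no
interaction other than exclusion, a macroscopic profile $\rho(u)$ has
probability of order $\exp[-V\F_{\rm eq}(\rho)]$, where
\begin{equation}
 \F_{\rm eq}(\rho)=\int h(\rho(u)|\rhob)\,du,\qquad
 h(r|m)=r\log\frac rm+(1-r)\log\frac{1-r}{1-m}. \label{Feq}
\end{equation}
When reservoirs at different densities drive a current through the gas, the
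functional which replaces (\ref{Feq}) depends on the dynamics, and it is
known in few cases.

We consider the symmetric simple exclusion process (SSEP) on a finite
connected graph $\Lambda$ with $V$ sites, our main example being the cube
$\{1,\dots,N\}^d$. The occupation variables $\tau_x\in\{0,1\}$ at the two
ends of each bond are exchanged at rate $1$. There are $n$ reservoirs. The
$k$-th has density $\rho_k\in[0,1]$ and acts on a set $K_k\subset\Lambda$: at
each site of $K_k$, at rate $\kappa_k>0$, the variable $\tau_x$ is replaced
by an independent Bernoulli variable of mean $\rho_k$. Thus particles enter
at rate $\kappa_k\rho_k$ and leave at rate $\kappa_k(1-\rho_k)$. We keep $n$
and the $\rho_k$ fixed as $V\to\infty$, and write $\langle\cdot\rangle$ for
the average in the unique steady state.

Derrida, Lebowitz and Speer \cite{DLS} solved the case $d=1$, $n=2$,
$K_1=\{1\}$, $K_2=\{N\}$. They found
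\begin{equation}
 \F(\rho)=\sup_F\int_0^1\Big\{h(\rho(u)|F(u))
   +\log\frac{F'(u)}{\rho_2-\rho_1}\Big\}du, \label{DLS}
\end{equation}
where $F$ runs over monotone functions going from $\rho_1$ to $\rho_2$.
Bertini et al.\ \cite{BDGJL} obtained (\ref{DLS}) from the dynamical large
deviations, and it was extended to rates of order $1/N$ in \cite{DHS,BEL}.
All these computations are one dimensional. For $d\ge2$ and reservoirs of
macroscopic size a large deviation principle is known \cite{BG,Farfan}, but
its functional is an infimum over space-time paths which has not been
evaluated.

Two recent papers treat small contacts in higher dimension. Bodineau and
Derrida \cite{BD} computed the mean current for point contacts. They found
three regimes in $d=2$, according as $\kappa_k\log N$ is large, of order one,
or small. For mesoscopic contacts they argued heuristically that the large
deviations of the currents split into contributions of the separate contacts.
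The work closest to ours is that of Landim and Shi \cite{LS}, who proved a
stationary large deviation principle on the torus with a reaction at one site
(and noted that finitely many sites can be treated in the same way). Their
functional, like ours, is a local term plus a function of the total mass.
They allow flip rates which depend on the neighboring sites, which we do not.
But they require the rates to be $o(1/\log N)$ in $d=2$ and $o(1)$ in
$d\ge3$, so that the contact sees the density of the bulk. For ordinary
reservoirs in that regime the functional is just (\ref{Feq}).

Here we treat stronger contacts, including the rates of order one of
\cite{DLS}. The density then varies by an amount of order one near each
contact, and the functional differs from (\ref{Feq}). To our knowledge it has
not been obtained before for $d\ge2$, even for two reservoirs.

\section{Summary of results}\label{summary}

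Represent the sites by cells of volume $1/V$ which partition $[0,1]^d$ and
whose diameters tend to zero. For the cube we use the natural cells; for a
general graph any choice will do. A configuration is then a step function in
the space of measurable profiles $0\le\rho(u)\le1$, which we give the weak
topology. We say that {\it the large deviation principle holds with functional
$\F$} if $\limsup V^{-1}\log{\rm Prob}(C)\le-\inf_C\F$ for closed sets $C$ and
$\liminf V^{-1}\log{\rm Prob}(O)\ge-\inf_O\F$ for open sets $O$, the
probabilities being those of the steady state.

Each contact will be described by an increasing function $\psi_k$ on
$(0,\infty)$, with $\psi_k(1)=0$, $\psi_k'(1)=w_k\ge0$ and $\sum_kw_k=1$. We
put $\rhob=\sum_kw_k\rho_k$ and assume throughout that $0<\rhob<1$. The
functional is
\begin{equation}
 \F(\rho)=\int h(\rho(u)|m)\,du
   +\int_{\rhob}^{m}\log\frac{r\,(1-F(r))}{(1-r)\,F(r)}\,dr,
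 \qquad m=\int\rho(u)\,du. \label{main}
\end{equation}
Here $F(\rhob)=\rhob$, and for any other $m\in(0,1)$ the number $F(m)$ is the
solution $F\in(0,1)$, $F\ne m$, of
\begin{equation}
 \sum_{k=1}^n\psi_k\Big(\rho_k\,\frac mF+(1-\rho_k)\,\frac{1-m}{1-F}\Big)=0.
 \label{aux}
\end{equation}
The existence and uniqueness of this solution are part of the theorems below.

To describe the $\psi_k$ we define, for $\theta\ge0$ in the first formula and
$0\le\theta<\pi/2$ in the second,
\begin{equation}
 \Phi_0(\cosh^2\theta)=\theta^2,\qquad\Phi_0(\cos^2\theta)=-\theta^2.
\end{equation}
We also set $\Phi_1(s)=s-1$ and, for $0<q<1$,
\begin{equation}
\begin{split}
 \Phi_q(\cosh^2\theta)&=\min_{0\le\beta\le\theta}
   \Big\{\frac{\sinh^2\beta}q+\frac{(\theta-\beta)^2}{1-q}\Big\},\\
 \Phi_q(\cos^2\theta)&=-\min_{0\le\beta\le\theta}
   \Big\{\frac{\sin^2\beta}q+\frac{(\theta-\beta)^2}{1-q}\Big\}.
\end{split}\label{Phi}
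\end{equation}

\begin{theorem}\label{cube}
Let $\Lambda=\{1,\dots,N\}^d$, let $u_1,\dots,u_n$ be distinct points of
$[0,1]^d$, and let $x_k$ be a site nearest to $Nu_k$. The large deviation
principle holds with the functional (\ref{main}), (\ref{aux}) in each of the
following cases.

{\rm(i)} {\rm Point contacts, $d=2$.} Let $K_k=\{x_k\}$, with rates which may
depend on $N$. Let $\Theta_k$ be $2\pi$, $\pi$ or $\pi/2$ according as $u_k$
is in the interior, on a side or at a corner, and put
$r_k=1/\kappa_k+(\log N)/\Theta_k$. Suppose that the limits
\[
 q_k=\lim\frac1{\kappa_kr_k},\qquad w_k=\lim\frac{1/r_k}{\sum_l1/r_l}
\]
exist. Then $\psi_k=w_k\Phi_{q_k}$. For rates independent of $N$ this gives
$q_k=0$ and $w_k=\Theta_k/\sum_l\Theta_l$.

{\rm(ii)} {\rm Mesoscopic contacts, $d\ge3$.} Let the $u_k$ be interior
points, let $K_k$ lie within distance $o(N)$ of $x_k$, and let the rates be
bounded away from zero. Suppose that the probability $H_k(x)$ that simple
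random walk on ${\mathbb Z}^d$ started at $x$ hits $K_k$ satisfies
$\max_{x\sim y}|H_k(x)-H_k(y)|\to0$, and that
${\rm cap}(K_k)/\sum_l{\rm cap}(K_l)\to w_k$. Then $\psi_k=w_k\Phi_0$. Balls
of radii $\ell_k\to\infty$ satisfy the condition on $H_k$, and their
capacities are asymptotically proportional to $\ell_k^{d-2}$.

{\rm(iii)} {\rm Point contacts, $d\ge3$.} Let $K_k=\{x_k\}$, with rates
independent of $N$. Then, up to a factor common to all $k$, $\psi_k$ is the
limit of the function (\ref{Psi}) below as the neighborhood $B_k$ grows. This
limit depends only on $d$, $\kappa_k$ and the number of faces of the cube
which contain $u_k$.
\end{theorem}

We derive Theorem~\ref{cube} from a statement about general graphs. Choose
disjoint sets $B_k\supset K_k$, no two of them joined by a bond, and let
$B=\bigcup_kB_k$. By the {\it isolated contact} $k$ we mean the exclusion
process in $B_k$, started full, in which all sites outside $B_k$ are kept
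occupied and the reservoir removes particles from each site of $K_k$ at rate
$\kappa_k$ and injects none. Let $Q_k(t)$ be the number of particles removed
up to time $t$, and put
\begin{equation}
 \Psi_k(s)=\lim_{t\to\infty}\frac1t\log\E\,s^{Q_k(t)},\qquad
 g_k=\lim_{t\to\infty}\frac{\E\,Q_k(t)}t,\qquad g=\sum_kg_k. \label{Psi}
\end{equation}
Let $\Pi_{xy}$ be the operator which exchanges $\tau_x$ and $\tau_y$, and let
$t_*$ be the least number such that, as quadratic forms on functions on
$\{0,1\}^\Lambda$,
\begin{equation}
 \frac1V\sum_{{\rm pairs}\ \{x,y\}}(1-\Pi_{xy})
 \le t_*\sum_{{\rm bonds}\ \{x,y\}}(1-\Pi_{xy}). \label{tstar}
\end{equation}
Finally, with $p_t$ the transition kernel of one particle on $\Lambda$ without
reservoirs, let $\Gamma$ be the maximum of
$\int_0^\infty(p_t(x,y)-1/V)_+\,dt$ over $x\notin B$ and $y\in\bigcup_kK_k$.

\begin{theorem}\label{graph}
Suppose that, as $V\to\infty$,
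\begin{equation}
 |B|=o(V),\qquad g\,t_*=o(V),\qquad g\,\Gamma=o(1), \label{hyp}
\end{equation}
and that $\Psi_k/g\to\psi_k$ pointwise for each $k$. Then the large deviation
principle holds with the functional (\ref{main}), (\ref{aux}).
\end{theorem}

The convergence of $\Psi_k/g$ always holds along a subsequence
(Section~\ref{zeros}). The second condition in (\ref{hyp}) says that the
system mixes in less time than the reservoirs need to renew its particles. The
third says that a particle which has left $B$ is unlikely to be absorbed soon.

The following properties of $\F$ are proved in Sections~\ref{ldp} and
\ref{properties}.

(a) As in (\ref{DLS}), the auxiliary density is a maximizer. For $0<m<1$,
\begin{equation}
 \F(\rho)=\sup_{0<r<1}\G(\rho,r),\qquad
 \G(\rho,r)=\int h(\rho(u)|F(r))\,du
  +\int_{\rhob}^r\frac{r'-F(r')}{F(r')(1-F(r'))}\,dF(r'). \label{sup}
\end{equation}
Hence $\F$ is convex and $\F\ge\G(\cdot,\rhob)=\F_{\rm eq}$. The typical
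profile is the constant $\rhob$.

(b) In cases (i) and (ii), with $q_k=0$ in (ii), the number $M$ of particles
satisfies
\begin{equation}
 \lim\frac{\langle M^2\rangle-\langle M\rangle^2}V
 =\rhob(1-\rhob)-\frac13\sum_kw_k(1-q_k^3)(\rho_k-\rhob)^2. \label{variance}
\end{equation}
When the last sum is positive, $\F-\F_{\rm eq}$ is a function of $m$ which is
not affine, so that $\F$ is nonlocal.

(c) If all $q_k=1$, then (\ref{aux}) gives $F\equiv\rhob$ and
$\F=\F_{\rm eq}$. This is the regime of \cite{LS}.

(d) The zeros of the polynomial $\langle z^M\rangle$ have a limiting
distribution, which is determined by (\ref{key}) and (\ref{nu}).

Equation (\ref{aux}) can be read as a Hamilton--Jacobi equation for the total
mass, with one Hamiltonian for each contact. This picture is familiar, at a
formal level, from the theory of mesoscopic cavities \cite{PJSB}. The function
$\Phi_0$, and the reduction of the current statistics to a function of a
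single variable, were found for the chain in \cite{DDR}. Expressions of the
type (\ref{Phi}) appear for the chain in \cite{DHS}, and the validity of
$\Phi_0$ in other geometries was predicted in \cite{ABDS,Meerson,BD}. We do
not assume any of these results.

In Section~\ref{genfct} we obtain an exact identity for $\langle z^M\rangle$
and the estimates needed to use it. Section~\ref{ldp} proves
Theorem~\ref{graph}, and Section~\ref{contacts} proves Theorem~\ref{cube}.
Section~\ref{properties} derives (\ref{sup}) and (\ref{variance}), and
Section~\ref{examples} works out the case of two reservoirs. Two longer
arguments are placed in the appendices.

\section{Generating functions}\label{genfct}

In this section and the next we assume the hypotheses of
Theorem~\ref{graph}, and we write $\kappa(x)=\sum_k\kappa_k1_{K_k}(x)$.

\subsection{Location of the zeros}\label{zeros}

Let $v_x$ be the stationary probability that $x$ is empty in the isolated
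contact $k$. It vanishes outside $B_k$ and solves
\begin{equation}
 \sum_{y\sim x}(v_x-v_y)=\kappa(x)(1-v_x),\qquad x\in B_k. \label{harm}
\end{equation}
Thus $g_k$ is an electrical conductance:
\begin{equation}
 g_k=\kappa_k\sum_{x\in K_k}(1-v_x)
  =\sum_{\rm bonds}(v_x-v_y)^2+\kappa_k\sum_{x\in K_k}(1-v_x)^2. \label{cond}
\end{equation}

We use the following results of Borcea, Br\"and\'en and Liggett
\cite{BBL,Liggett}. The class of strongly Rayleigh measures on finite sets of
binary variables contains the product measures. It is closed under products,
marginals and limits, and under exchanging two given variables with a given
probability. Under such a measure the sum of the variables has the law of a
sum of independent Bernoulli variables.

\begin{lemma}\label{realroots}
There are $p_1,\dots,p_V\in[0,1]$ such that
$\langle z^M\rangle=\prod_i(1+p_i(z-1))$. There is a positive measure
$\sigma_k$ on $[0,1]$, of mass $g_k$, such that for $s>0$
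\begin{gather}
 \Psi_k(s)=\int\frac{\log(1+p(s-1))}p\,\sigma_k(dp), \label{rep}\\
 \big|\log\E\,s^{Q_k(t)}-t\,\Psi_k(s)\big|\le|B_k|\,|\log s|. \label{finite}
\end{gather}
(The integrand is $s-1$ at $p=0$.)
\end{lemma}

\begin{proof}
The numbers $\E_\tau s^{Q_k(t)}$, for the various initial states $\tau$, are
the row sums of a nonnegative matrix $e^{tL_s}$, where $L_s$ is the generator
with each removal weighted by $s$. In two copies driven by the same clocks no
discrepancy is ever created, so their counts differ by at most $|B_k|$. The
row sums therefore agree within a factor $e^{|B_k||\log s|}$, and the spectral
radius lies between the least and the greatest of them. This proves that the
limit $\Psi_k(s)$ exists, that it is the largest real part of an eigenvalue of
$L_s$, and that (\ref{finite}) holds.

By the Trotter formula, both the full process and the isolated contact are
limits of sequences of elementary steps. Each step exchanges, with some
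probability, the variables at two sites, or the variable at one site with a
fresh independent Bernoulli variable. Hence the steady state is strongly
Rayleigh, which gives the first claim. In each approximation $Q_k(t)$ is the
final sum of the fresh variables, initially $0$, used in the removal steps. It
is thus a sum of independent Bernoulli variables, and the logarithm of its
generating function has the form (\ref{rep}), with a measure whose mass is its
mean. Since the integrand is continuous in $p$, weak compactness allows us to
pass to the Trotter limit, divide by $t$, and let $t\to\infty$.
\end{proof}

The same compactness shows that $\Psi_k/g$ has convergent subsequences. The
convergence is locally uniform, and every limit $\psi_k$ has the form
(\ref{rep}), with mass $w_k=\lim g_k/g$. In particular $\psi_k$ is real
analytic, it is strictly increasing if $w_k>0$, and $\psi_k(s)\ge w_k\log s$.
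Also $\Psi_k(s)\le g_k(s-1)$. So if the $Q_k$ are independent and
$Q=\sum_kQ_k$, then
\begin{equation}
 \log\E\,e^{\theta Q(t)}\le gt\,(e^\theta-1)+\theta|B|,\qquad\theta\ge0.
 \label{poisson}
\end{equation}

\subsection{Duality and the separation of the contacts}

Put a label on each site, exchange labels across each bond at rate $1$, and
place marks of type $k$ on each site of $K_k$ at rate $\kappa_k$. A label is
{\it absorbed by} $k$ when the first mark it meets is of type $k$. Let
$J_k(t)$ be the number of labels absorbed by $k$ up to time $t$, let
$J=\sum_kJ_k$, and let $A_t$ be the set of positions of the other labels. For
$z>0$ put
\[
 Z(A)=\Big\langle\prod_{x\in A}z^{\tau_x}\Big\rangle,\qquad
 a_k=1+\rho_k(z-1).
\]
In the stationary process, trace the content of each site backwards for a time
$t$. It is either a fresh variable supplied by a reservoir or a variable of the
initial configuration. Since the clocks are invariant under time reversal,
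\begin{equation}
 Z(\Lambda)=\E\Big[Z(A_t)\prod_ka_k^{J_k(t)}\Big]. \label{dual}
\end{equation}

\begin{lemma}\label{separate}
The $J_k$ can be coupled with independent isolated contacts so that
$J_k(t)\le Q_k(t)$ for all $k$ and $t$. For fixed $\epsilon\in(0,1)$ and
$\theta>0$, at time $t=\epsilon V/g$,
\begin{equation}
 \log\E\exp\big[\theta\,(Q-J+J^2/V)\big]\le C_\theta\,\epsilon^2V+o(V),
 \label{error}
\end{equation}
where $C_\theta$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
Regard the unabsorbed labels as particles. Whenever a hole leaves $B$, fill it
at once with an {\it extra} particle, which afterwards moves and is removed
like the others. The sites outside $B$ then stay occupied. The configurations
in the $B_k$ are isolated contacts driven by disjoint sets of clocks, and
$Q_k-J_k$ counts the extra particles removed at $k$.

We first bound the probability that one particle started outside $B$ is
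absorbed by time $t$. Let $T$ be its absorption time and $f(x)=\E_xe^{-T/t}$.
Then $(t^{-1}-\Delta)f=\kappa(1-f)$, with $\Delta$ the graph Laplacian.
Equivalently, $f$ minimizes
\[
 \sum_{\rm bonds}(f(x)-f(y))^2+t^{-1}\sum_xf(x)^2+\sum_x\kappa(x)(1-f(x))^2,
\]
and the minimum equals $\sum_x\kappa(x)(1-f(x))$. Taking as trial function the
sum of the functions $v$ of the $n$ contacts, we see that the minimum is at
most $g+|B|/t$. So for $x\notin B$, by (\ref{hyp}),
\[
 f(x)=\sum_y\kappa(y)(1-f(y))\int_0^\infty e^{-r/t}p_r(x,y)\,dr
 \le\Big(g+\frac{|B|}t\Big)\Big(\frac tV+\Gamma\Big)=\epsilon+o(1).
\]
Hence ${\mathbb P}_x(T\le t)\le e f(x)\le3\epsilon$ for large $V$.

Now fix $\gamma>0$ and put $b=1+3\epsilon(e^\gamma-1)$ and
$U_r(x)=1+(e^\gamma-1){\mathbb P}_x(T\le t-r)$. Let $Q^+(r)\le Q(r)$ be the
number of extra particles created up to time $r$. We claim that
\[
 e^{\gamma(Q(r)-J(r))}\;b^{-Q^+(r)}\prod_{x\ {\rm extra}}U_r(x),
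 \qquad0\le r\le t,
\]
is a supermartingale. The creation of a particle at $x\notin B$ multiplies it
by $U_r(x)/b\le1$. If the extra particles moved independently, the remaining
drift would vanish, because $\partial_rU+\Delta U+\kappa(e^\gamma-U)=0$. For
each pair of adjacent extra particles, exclusion removes from the relative
drift the term $U(x)/U(y)+U(y)/U(x)-2\ge0$, and the claim follows. (This is
the mechanism of Liggett's comparison inequality \cite[Ch.~VIII]{IPS}.) Since
$U_t=1$, the Cauchy--Schwarz inequality and (\ref{poisson}) give
\[
 \log\E\,e^{\gamma(Q-J)/2}\le\tfrac12\log\E\,b^{Q}
 \le\tfrac32e^\gamma\epsilon^2V+o(V).
\]
Next let $c=e^{\gamma+1}$. Since $J\le\min(Q,V)$, we have
$J^2/V\le c^2\epsilon^2V+Q\,1_{\{Q>c\epsilon V\}}$, and by (\ref{poisson})
\[
 \E\exp\big[\gamma Q\,1_{\{Q>c\epsilon V\}}\big]
 \le1+\E\,e^{(\gamma+1)Q-c\epsilon V}=e^{o(V)}.
\]
A second use of the Cauchy--Schwarz inequality gives (\ref{error}).
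\end{proof}

\subsection{Symmetrization}

Let $\langle\cdot\rangle_{\rm sym}$ denote the average in the measure under
which $M$ has its stationary law and, given $M$, all configurations are
equally likely. The next lemma is proved in Appendix~\ref{mixing}.

\begin{lemma}\label{sym}
Fix $L>0$. Uniformly over functions $f$ such that
$|f(\tau)-f(\tau')|\le L\sum_x|\tau_x-\tau'_x|$,
\[
 \log\langle e^f\rangle=\log\langle e^f\rangle_{\rm sym}+o(V).
\]
\end{lemma}

\section{From the generating function to the functional}\label{ldp}

\subsection{An equation for the distribution of the zeros}

Fix $z>0$ and put $b_i=1+p_i(z-1)$ and $s_V=V^{-1}\sum_i1/b_i$. All the $b_i$
lie between $1$ and $z$, and constants in this subsection may depend on $z$.

The symmetrized measure depends only on the law of $M$. It is therefore also
the symmetrization of the product measure with densities $p_i$. By
Lemma~\ref{sym}, if $|A|=V-j$ then $Z(A)/Z(\Lambda)$ equals, up to a factor
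$e^{o(V)}$, the expected product of $j$ numbers drawn without replacement from
$1/b_1,\dots,1/b_V$. After $l\le V/2$ draws the mean of the remaining numbers
is $s_Ve^{O(l/V)}$. Hence, uniformly in $A$,
\begin{equation}
 \log\frac{Z(A)}{Z(\Lambda)}=j\log s_V+O(j^2/V)+o(V); \label{ratio}
\end{equation}
for $j>V/2$ this is trivial, since all terms are $O(V)$.

We insert (\ref{ratio}) in (\ref{dual}), at time $t=\epsilon V/g$, and obtain
\[
 \E\,e^{W+W'}=1,\qquad W=\sum_kQ_k\log(s_Va_k),\qquad
 |W'|\le C\,(Q-J+J^2/V)+o(V).
\]
Pass to a subsequence along which $s_V\to s$, and put
$\phi(r)=\sum_k\psi_k((sa_k)^r)$. By (\ref{finite}) and the independence of
the $Q_k$, $V^{-1}\log\E\,e^{rW}\to\epsilon\phi(r)$. For $r>1$ and
$1/r+1/r'=1$, H\"older's inequality gives
\[
 1\le(\E\,e^{rW})^{1/r}(\E\,e^{r'|W'|})^{1/r'},\qquad
 \E\,e^{W/r}\le(\E\,e^{W+W'})^{1/r}(\E\,e^{r'|W'|/r})^{1/r'}.
\]
With Lemma~\ref{separate} these yield $\phi(r)\ge-C_r\epsilon$ and
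$\phi(1/r)\le C_r\epsilon$. Letting $\epsilon\to0$ and then $r\to1$, we find
\begin{equation}
 \sum_k\psi_k\big(s\,[1+\rho_k(z-1)]\big)=0. \label{key}
\end{equation}
The left side is strictly increasing in $s$. So (\ref{key}) has a unique root
$s(z)$, and $s_V\to s(z)$ along the whole sequence. Any limit point $\nu$ of
$V^{-1}\sum_i\delta_{p_i}$ then satisfies
\begin{equation}
 \int\frac{\nu(dp)}{1+p(z-1)}=s(z),\qquad z>0. \label{nu}
\end{equation}
This fixes the moments of $\nu$, so that $V^{-1}\sum_i\delta_{p_i}\to\nu$.

\subsection{The number of particles}

With $z=e^\lambda$ we now have
\begin{equation}
 P(\lambda)\equiv\lim\frac1V\log\langle e^{\lambda M}\rangle
 =\int\log(1+p(z-1))\,\nu(dp),\qquad
 s(z)=1-(1-1/z)P'(\lambda). \label{P}
\end{equation}
Differentiating (\ref{key}) at $z=1$ gives $P'(0)=\rhob$.

The measure $\nu$ has no atom at $0$ or $1$. Indeed, (\ref{key}) implies
$\sum_kw_k\log(s(z)a_k)\le0$. As $z\to\infty$ we have $s(z)\to\nu(\{0\})$,
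while $\sum_kw_k\log a_k\to\infty$ because $\rhob>0$. As $z\to0$ we have
$zs(z)\to\nu(\{1\})$, while $\sum_kw_k\log(a_k/z)\to\infty$ because
$\rhob<1$. It follows that $P''>0$ and that $P'$ maps ${\mathbb R}$ onto
$(0,1)$. By the G\"artner--Ellis theorem \cite{DZ}, $M/V$ obeys a large
deviation principle with rate $I(m)=\sup_\lambda[\lambda m-P(\lambda)]$. We
have $I(\rhob)=0$, and $I'(m)=\lambda$ when $P'(\lambda)=m$. The values $I(0)$
and $I(1)$ are the limits from inside the interval.

Given $m,F\in(0,1)$, define $z=e^\lambda=m(1-F)/((1-m)F)$ and
$\tilde s=1-(1-1/z)m$. Then
\begin{equation}
 \tilde s=\frac{1-m}{1-F},\qquad z\tilde s=\frac mF,\qquad
 \tilde s\,a_k=\rho_k\frac mF+(1-\rho_k)\frac{1-m}{1-F}. \label{change}
\end{equation}
Thus (\ref{aux}) says that $\tilde s=s(z)$, that is,
$(1-1/z)(m-P'(\lambda))=0$. Its solutions are $F=m$ and the one value $F(m)$
for which $P'(\lambda)=m$; the two coincide exactly when $m=\rhob$. This
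proves the assertion about (\ref{aux}), and shows that $I(m)$ is the second
term of (\ref{main}).

\subsection{Density profiles}

Divide $[0,1]^d$ into dyadic cubes of a fixed size, of volumes $y_j$, and let
$r_j$ be the mean density in the $j$-th cube, so that $m=\sum_jy_jr_j$. The
cells which meet more than one cube number $o(V)$ and may be assigned to any
of them. Under the symmetrized measure, given $M$, the numbers of particles in
the cubes are hypergeometric. By Stirling's formula their probability is
$\exp[-V\sum_jy_jh(r_j|m)+o(V)]$, and the sum in the exponent is continuous in
$(r_j)$. So under this measure $(r_j)$ obeys a large deviation principle with
rate
\begin{equation}
 I(m)+\sum_jy_j\,h(r_j|m). \label{boxes}
\end{equation}

On a compact metric space, a large deviation principle is equivalent to the
corresponding asymptotics of $V^{-1}\log\langle e^{V\varphi}\rangle$ for all
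Lipschitz functions $\varphi$ \cite[Section~1.2]{DE}. By Lemma~\ref{sym},
applied to $f=V\varphi((r_j))$, the principle with rate (\ref{boxes})
therefore holds in the steady state as well. The weak topology on profiles is
generated by the dyadic averages, and the supremum of (\ref{boxes}) over
dyadic partitions is (\ref{main}). The Dawson--G\"artner theorem \cite{DZ} now
completes the proof of Theorem~\ref{graph}.

\section{Contacts in a cube}\label{contacts}

\subsection{The hypotheses of Theorem~\ref{graph}}

Let $\ell\ge1$, $\ell=o(N)$, bound the distance from $x_k$ to the points of
$K_k$, with $\ell=1$ for point contacts. Take
$B_k=\{x\in\Lambda:|x-x_k|_\infty\le R\}$, where $R=N/\log N$ if $d=2$ and
$R=\sqrt{\ell N}$ if $d\ge3$. Then $|B|=o(V)$.

If $\omega$ is a self-avoiding path from $x$ to $y$, then $\Pi_{xy}$ is a
product of exchanges along $\omega$ in which each bond is used at most twice.
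By the triangle inequality,
\begin{equation}
 \|(1-\Pi_{xy})f\|\le2\sum_{e\in\omega}\|(1-\Pi_e)f\|. \label{path}
\end{equation}
Since $(1-\Pi)^2=2(1-\Pi)$, this gives
$1-\Pi_{xy}\le4|\omega|\sum_{e\in\omega}(1-\Pi_e)$. Choose the paths which
change the coordinates one after another. Their length is at most $dN$ and
each bond lies on at most $N^{d+1}$ of them, so $t_*\le4dN^2$.

We also use standard estimates for simple random walk \cite{LL}, which carry
over to the cube by reflection. The Gaussian bound for $t\le N^2$ and the
spectral gap for $t>N^2$ give $\Gamma\le C(1+\log(N/R))$ for $d=2$ and
$\Gamma\le CR^{2-d}$ for $d\ge3$. For $d=2$ the resistance between $x_k$ and
$\Lambda\setminus B_k$ is $(1+o(1))(\log N)/\Theta_k$, so that
$g\le C/\log N$. For $d\ge3$ we have $g\le C\ell^{d-2}$. In each case
(\ref{hyp}) follows, and it remains to find the limits of $\Psi_k/g$.

\subsection{A ground state problem}

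Fix $k$ and $s=\cos^2\theta$, with $0<\theta<\pi/2$. Let $o_x$ be the number
of neighbors of $x$ outside $B_k$. On functions of one binary variable define
$Sf(\tau)=f(1)$ and $S'f(\tau)=s^\tau f(0)$. Then
\[
 -L_s=\sum_{{\rm bonds\ in}\ B_k}(1-\Pi_{xy})
  +\sum_{x\in B_k}\big[o_x(1-S_x)+\kappa(x)(1-S'_x)\big].
\]
Let $e_\varphi=(\cos\varphi,\sin\varphi)$, and let $E^\varphi$ be the
orthogonal projection on $e_\varphi$. The linear map which sends the functions
$1$ and $s^\tau$ to $e_0$ and $\cos\theta\;e_\theta$ conjugates $S$ to $E^0$
and $S'$ to $E^\theta$. Applied at every site, it commutes with the
$\Pi_{xy}$. (Global transformations of this kind are used in \cite{TKL}.)
Therefore $-\Psi_k(\cos^2\theta)$ is the lowest eigenvalue of the symmetric
operator
\begin{equation}
 {\cal H}=\sum_{{\rm bonds\ in}\ B_k}(1-\Pi_{xy})
  +\sum_{x\in B_k}\big[o_x(1-E_x^0)+\kappa(x)(1-E_x^\theta)\big], \label{H}
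\end{equation}
a Heisenberg ferromagnet with boundary fields. In Appendix~\ref{ground} we use
(\ref{H}) to prove the following.

\begin{lemma}\label{stiff}
Suppose that $\max_{x\sim y}|v_x-v_y|\to0$, and that either
{\rm(A)} $\max_{x\in K_k}(1-v_x)\to0$, in which case put $q=0$, or
{\rm(B)} $K_k=\{x_k\}$ and $1-v_{x_k}\to q$. Then $\Psi_k/g_k\to\Phi_q$ on
$(0,\infty)$.
\end{lemma}

\subsection{The three cases of Theorem~\ref{cube}}

(i) Resistances in series add, so $1/g_k=(1+o(1))r_k$, and
$1-v_{x_k}=g_k/\kappa_k\to q_k$. No bond carries more than the total current,
so $|v_x-v_y|\le g_k\to0$. Thus case (B) of Lemma~\ref{stiff} applies.

(ii) Let $v^*$ be the probability of hitting $K_k$ before leaving $B_k$, and
let $g^*=\sum_{\rm bonds}(v^*_x-v^*_y)^2$. Put
$\eta=\max_{x\notin B_k}H_k(x)\le C(\ell/R)^{d-2}\to0$. Since
$H_k-\eta\le v^*\le H_k$, the gradient of $v^*$ tends to zero uniformly. The
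Dirichlet principle, with trial function $(H_k-\eta)_+/(1-\eta)$, gives
${\rm cap}(K_k)\le g^*\le{\rm cap}(K_k)/(1-\eta)^2$.

Let $\zeta=\max_{K_k}(1-v)$, attained at $x$. By the maximum principle
$(1-\zeta)v^*\le v\le v^*$. Then (\ref{harm}) gives
$\kappa_k\zeta\le\sum_{y\sim x}(1-v^*_y)\to0$, so case (A) of
Lemma~\ref{stiff} applies. Finally $g_k=\sum_xo_xv_x$ lies between
$(1-\zeta)g^*$ and $g^*$, so that $g_k/{\rm cap}(K_k)\to1$.

For a ball of radius $\ell_k\to\infty$, optional stopping of the Green
function gives $H_k(x)=(1+o(1))\min\{1,(\ell_k/|x-x_k|)^{d-2}\}$ uniformly in
$x$. This implies both statements about balls.

(iii) Seen from $x_k$, the sets $B_k$ increase to a product of lines and
half-lines. This graph is transient, so $g_k$ decreases to a positive limit.
When $B_k$ is enlarged, take as trial vector the old ground state of (\ref{H})
with $e_0$ at each new site. Averaging $\Pi_{xy}$ in the state $e_0$ at $y$
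gives $E^0_x$, so the energy is unchanged. Hence the lowest eigenvalue is
nonincreasing, and $\Psi_k(s)$ converges for $0<s<1$. All subsequential limits
are analytic by (\ref{rep}), so $\Psi_k(s)$ converges for every $s>0$. This
completes the proof of Theorem~\ref{cube}.

\section{The variational formula and small fluctuations}\label{properties}

Let $m=P'(\lambda)$, $F=F(m)$ and $y=(z-1)s(z)$. From (\ref{change}),
\begin{equation}
 m=F+F(1-F)\,y,\qquad s(z)\,a_k=1+y\,(\rho_k-F),\qquad
 F=\frac1y-\frac1{z-1}, \label{y}
\end{equation}
the last for $z\ne1$. By (\ref{nu}) and the Cauchy--Schwarz inequality,
$dy/dz=\int(1+p(z-1))^{-2}\nu(dp)\ge s(z)^2$. Hence $dF/dz\le0$, and $F(m)$ is
nonincreasing. Now
\[
 \frac{\partial\G(\rho,r)}{\partial r}=\frac{F'(r)\,(r-m)}{F(r)(1-F(r))},
\]
so $\G(\rho,\cdot)$ is largest at $r=m$. Since
$\int h(\rho|F)=\int h(\rho|m)+h(m|F)$, the difference
$\G(\rho,m)-\int h(\rho|m)$ depends only on $m$. It vanishes at $\rhob$ and its
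derivative is $\log[m(1-F)/((1-m)F)]=I'(m)$. This proves (\ref{sup}).

The variance of $M$ divided by $V$ is $V^{-1}\sum_ip_i(1-p_i)$, which tends to
$P''(0)$. Expanding (\ref{key}) in powers of $y=\lambda+O(\lambda^2)$ with the
help of (\ref{y}), we find
$F=\rhob+\frac y2\sum_k\psi_k''(1)(\rho_k-\rhob)^2+O(y^2)$, and hence
\begin{equation}
 P''(0)=\rhob(1-\rhob)+\frac12\sum_k\psi_k''(1)(\rho_k-\rhob)^2.
\end{equation}
From (\ref{Phi}), $\Phi_q(\cosh^2\theta)=\theta^2+q^3\theta^4/3+O(\theta^6)$,
so $\Phi_q''(1)=-\frac23(1-q^3)$. This gives (\ref{variance}). Finally
$\F-\F_{\rm eq}=I(m)-h(m|\rhob)$ has second derivative
$1/P''(0)-1/(\rhob(1-\rhob))$ at $m=\rhob$, which gives the last statement
in (b).

\section{Examples}\label{examples}

The direct analogue of the system of \cite{DLS} is the square with reservoirs
$\rho_1>\rho_2$ at two opposite corners, with arbitrary fixed rates. Then
$\psi_1=\psi_2=\Phi_0/2$, as also for two equal mesoscopic balls in $d\ge3$.
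For $m>\rhob$, equation (\ref{aux}) says that its two arguments are
$\cosh^2\theta$ and $\cos^2\theta$ for some $\theta$. By (\ref{y}),
\begin{equation}
 F=\frac{\rho_1\sin^2\theta+\rho_2\sinh^2\theta}{\sin^2\theta+\sinh^2\theta},
 \qquad
 m=F+F(1-F)\,\frac{\sin^2\theta+\sinh^2\theta}{\rho_1-\rho_2}.
\end{equation}
For $m<\rhob$ one interchanges $\rho_1$ and $\rho_2$. The variance per site is
$\rhob(1-\rhob)-(\rho_1-\rho_2)^2/12$.

If $\rho_1=1$ and $\rho_2=0$, these formulas become
\begin{equation}
 m=\frac{\sin^2\theta\,\cosh^2\theta}{\sin^2\theta+\sinh^2\theta},\qquad
 I'(m)=2\log\frac{\cosh\theta}{\cos\theta},\qquad0<\theta<\frac\pi2.
\end{equation}
The singularity at $\theta=\pi/2$, where $m=1$, is integrable. Thus the full
profile $\rho\equiv1$ has finite cost, whereas in one dimension its cost is
infinite \cite{DLS}.

\section{Conclusion}

For small contacts in $d\ge2$, the stationary large deviation functional of
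the SSEP is given by (\ref{main}) and (\ref{aux}), for any number of
reservoirs. It shares with (\ref{DLS}) its convexity, its form as a supremum,
and its lying above the equilibrium functional. Its additivity is of a
different kind: each contact adds one term to the equation for $F$.

Two questions remain. For point contacts in $d\ge3$ we have characterized
$\psi_k$ but have no closed form for it. Also, the condition $gt_*=o(V)$
excludes reservoirs of macroscopic size, as well as the chain with fixed
rates. In those systems the total mass is no longer the only slow variable,
and our method does not apply.

\appendix

\section{Proof of Lemma~\ref{sym}}\label{mixing}

Choose $t$ with $t_*\ll t\ll V/g$, and put $\delta=e^{-t/(2t_*)}\to0$. Let
${\cal P}_t$ be the semigroup of the process without reservoirs, and let $\pi$
be the uniform measure on the configurations with $j$ particles.

The functions on these configurations split into subspaces $W_i$,
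$0\le i\le\min(j,V-j)$, which are invariant under all permutations of the
sites. We have $\dim W_i\le\binom Vi$, and $\sum_{\rm pairs}(1-\Pi_{xy})$ acts
on $W_i$ as multiplication by $i(V+1-i)$ \cite{DS}. By (\ref{tstar}), the norm
of ${\cal P}_t$ on $W_i$ is at most $\delta^i$. By symmetry the projection on
$W_i$ has constant diagonal $\pi(\tau)\dim W_i$. So
${\cal P}_t(\tau,\tau)\le(1+\delta)^V\pi(\tau)$, and since ${\cal P}_t$ is
positive definite,
\begin{equation}
 {\cal P}_t(\tau,\tau')\le e^{\delta V}\pi(\tau'). \label{kernel}
\end{equation}

Let $U=\log\pi(e^f)$ and $\varphi=\log{\cal P}_te^f$. Then
$\pi(e^\varphi)=e^U$, and $\varphi\le U+\delta V$ by (\ref{kernel}). Two copies
driven by the same exchanges keep the same number of discrepancies, so
$\varphi$ changes by at most $2L$ when two variables are exchanged. Revealing
the variables one at a time and applying Azuma's inequality, we get
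\begin{equation}
 \log\pi(e^{\theta\varphi})\le\theta\,\pi(\varphi)+2L^2\theta^2V,
 \qquad\theta\in{\mathbb R}. \label{azuma}
\end{equation}
Take $\theta=\sqrt\delta$ and $c=(1+2L^2)\sqrt\delta$. From
$e^U\le e^{(1-\theta)(U+\delta V)}\pi(e^{\theta\varphi})$ and (\ref{azuma}) we
obtain $\pi(\varphi)\ge U-cV$. From
$e^{-\theta{\cal P}_t\varphi}\le{\cal P}_te^{-\theta\varphi}
\le e^{\delta V}\pi(e^{-\theta\varphi})$ and (\ref{azuma}) we obtain
${\cal P}_t\varphi\ge\pi(\varphi)-cV$. Hence, at every configuration with $j$
particles,
\[
 U-2cV\le{\cal P}_t\varphi\le\log{\cal P}_{2t}e^f\le U+\delta V.
\]
These bounds are uniform in $j$, so
$\log\langle{\cal P}_{2t}e^f\rangle=\log\langle e^f\rangle_{\rm sym}+o(V)$.

Now start the processes with and without reservoirs from the same stationary
configuration, and use the same exchanges. At time $2t$ they differ on at most
$J(2t)$ sites. By Lemma~\ref{separate} and (\ref{poisson}),
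$V^{-1}\log{\mathbb P}(J(2t)>\epsilon V)\to-\infty$ for every $\epsilon>0$.
Since the oscillation of $f$ is at most $LV$, it follows that
$\log\langle e^f\rangle=\log\langle{\cal P}_{2t}e^f\rangle+o(V)$. \qed

\section{Proof of Lemma~\ref{stiff}}\label{ground}

\subsection{Reduction to small angles}

The function $\Phi_q$ is real analytic on $(0,\infty)$. This is clear for
$q=0$ and $q=1$. For $0<q<1$ the minimizer in the second line of (\ref{Phi})
solves $\theta=\beta+\frac{1-q}q\sin\beta\cos\beta$. The right side is concave
on $[0,\pi/2]$ and takes the values $0$ and $\pi/2$ at the endpoints. It
therefore crosses each level $\theta<\pi/2$ once, with positive slope. In the
first line the corresponding function has positive slope everywhere. Near
$\theta=0$ the minimum is an even analytic function of $\theta$, and the two
lines are related by $\theta\to i\theta$.

The subsequential limits of $\Psi_k/g_k$ are also analytic. So it suffices to
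prove convergence at $s=\cos^2\theta$ for $0<\theta\le1/10$.

\subsection{A rotated basis}

Put $q_N=0$ in case (A) and $q_N=1-v_{x_k}$ in case (B). Define
$\alpha,\beta\in[0,\theta]$ by
\begin{equation}
 (1-q_N)\alpha+\beta=\theta,\qquad q_N\alpha=\sin\beta\cos\beta. \label{ab}
\end{equation}
The solution is unique and continuous in $q_N$, because
$(1-q_N)\alpha+\frac12\arcsin(2q_N\alpha)$ increases with $\alpha$ and is at
least $\alpha$. At site $x$ use the basis $|0\rangle=e_{\varphi_x}$,
$|1\rangle=e_{\varphi_x+\pi/2}$, where $\varphi_x=\alpha v_x$. In this basis let
\[
 c=|0\rangle\langle1|,\qquad\hat n=c^\dagger c,\qquad X=c^\dagger+c,\qquad
 Y=c^\dagger-c.
\]
From now on $\Pi_{xy}$ denotes the exchange in the new basis, so that
$1-\Pi_{xy}=|\chi\rangle\langle\chi|$ with $\chi=|10\rangle-|01\rangle$.

A boundary term $1-E^\varphi_x$ of (\ref{H}) becomes, with
$\delta=\varphi_x-\varphi$,
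\begin{equation}
 \sin^2\delta+\sin\delta\cos\delta\;X_x+\cos2\delta\;\hat n_x. \label{bdry}
\end{equation}
A bond term becomes $1-\Pi_{xy}e^{\delta(Y_x-Y_y)}$, with
$\delta=\varphi_x-\varphi_y$. Expanding, and using $Y^2=-1$ and
$Y_xY_y\chi=\chi$, we find that it equals
\begin{equation}
 \delta^2+\delta(X_x-X_y)+(1-2\delta^2)(1-\Pi_{xy})
 +2\delta\big(|\chi\rangle\langle11|+|11\rangle\langle\chi|\big)
 +\delta^2Y_xY_y+O(|\delta|^3). \label{bond}
\end{equation}

By (\ref{cond}) and the hypotheses, $\sum_{\rm bonds}|v_x-v_y|^3=o(g_k)$, and in
case (A) also $\sum_{x\in K_k}\kappa_k(1-v_x)^3=o(g_k)$. So the remainders in
(\ref{bond}) have total norm $o(g_k)$. By (\ref{harm}) and (\ref{ab}), the
terms containing the $X_x$ cancel up to an operator of norm $o(g_k)$. The
constant terms add up to
\begin{equation}
 {\cal E}=g_k\big[(1-q_N)\alpha^2+\alpha\tan\beta+o(1)\big]
  =g_k\big[-\Phi_q(\cos^2\theta)+o(1)\big].
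\end{equation}
Here we used $\kappa_kq_N=g_k$ in case (B), and the fact that (\ref{ab}) is
the equation for the minimizer in (\ref{Phi}). The trial vector
$|0\cdots0\rangle$ shows that the lowest eigenvalue of $\cal H$ is at most
${\cal E}+o(g_k)$.

\subsection{The lower bound}

Let $\Omega$ be a unit vector and write $[A]=\langle\Omega,A\Omega\rangle$. For
sites $x$ and bonds $e$ in $B_k$ put
\[
 f_x=\|\hat n_x\Omega\|=\|c_x\Omega\|,\qquad D_e=[1-\Pi_e],\qquad
 {\cal D}=\sum_eD_e+\sum_x(o_x+\kappa(x))f_x^2.
\]
We need two estimates.

The first is a Hardy inequality. Let ${\cal A}=-\Delta+\kappa$ on $B_k$, with
zero boundary values outside. The function $G=v(1-v)$ satisfies $0<G\le1/4$ on
$B_k$, and by (\ref{harm})
\[
 ({\cal A}G)_x=\sum_{y\sim x}(v_x-v_y)^2+\kappa(x)(1-v_x)^2.
\]
The inequality $2f_xf_y\le f_x^2G_y/G_x+f_y^2G_x/G_y$ gives
$\sum_xf_x({\cal A}f)_x\ge\sum_xf_x^2({\cal A}G)_x/G_x$. Moreover
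$f_y=\|\hat n_x\Pi_{xy}\Omega\|$, so $(f_x-f_y)^2\le2D_e$ for $e=\{x,y\}$.
Therefore
\begin{equation}
 \sum_{e=\{x,y\}}(v_x-v_y)^2(f_x^2+f_y^2)
 \le\tfrac14\sum_xf_x({\cal A}f)_x\le\tfrac12{\cal D}. \label{hardy}
\end{equation}

The second estimate concerns $Y_xY_y$. Fix an integer $L$. Since $B_k$ is a
large box and $d\ge2$, for each $e=\{x,y\}$ there is a self-avoiding path
$y,y_1,\dots,y_L$ in $B_k$ which avoids $x$. Let
$\xi_e=\max_j\|(1-\Pi_{yy_j})\Omega\|$. By (\ref{path}),
$\sum_e\xi_e^2\le C_L{\cal D}$. With $\bar c=L^{-1}\sum_jc_{y_j}$ we have
\[
 \big|[c_xc_y]-[c_x\bar c\,]\big|\le2\xi_e,\qquad
 \|\bar c\,\Omega\|\le f_y+\xi_e,\qquad
 \|\bar c^{\,\dagger}\Omega\|^2\le\|\bar c\,\Omega\|^2+1/L,
\]
the last because the commutator of $\bar c$ and $\bar c^{\,\dagger}$ has norm
$1/L$. Since $|[c_x\bar c\,]|\le f_x\|\bar c^{\,\dagger}\Omega\|$ and
$f_x\le1$, we get $|[c_xc_y]|\le f_xf_y+L^{-1/2}+3\xi_e$. Also
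$|[c_x^\dagger c_y]|\le f_xf_y$. Hence
\begin{equation}
 \big|[Y_xY_y]\big|\le4f_xf_y+2L^{-1/2}+6\xi_e. \label{YY}
\end{equation}

We now add the terms (\ref{bdry}) and (\ref{bond}). All the angles satisfy
$|\delta|\le1/10$, so $1-2\delta^2$ and $\cos2\delta$ exceed $9/10$. The
expectation of the term with $|\chi\rangle\langle11|$ and its adjoint is at
most $4|\delta|f_x\sqrt{D_e}\le D_e/4+16\delta^2f_x^2$ in absolute value.
Together with (\ref{YY}) this gives
\[
 [{\cal H}]\ge{\cal E}-o(g_k)+\Big(\frac9{10}-\frac14\Big){\cal D}
 -\sum_{e=\{x,y\}}\delta_e^2\Big(18(f_x^2+f_y^2)+2L^{-1/2}+6\xi_e\Big).
\]
The first part of the sum is at most $9\alpha^2{\cal D}\le{\cal D}/10$, by
(\ref{hardy}). The second is at most $2L^{-1/2}g_k$. The third is at most
${\cal D}/4+C'_L\sum_e\delta_e^4={\cal D}/4+o(g_k)$. The total coefficient of
$\cal D$ is positive, so
\[
 [{\cal H}]\ge{\cal E}-2L^{-1/2}g_k-o(g_k)
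\]
uniformly in $\Omega$. We divide by $g_k$, let $N\to\infty$, and then let
$L\to\infty$. \qed

\end{document}
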